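\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\DTW}{\operatorname{DTW}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\defn}[1]{\emph{\textbf{#1}}}

\title{A Short Proof That Dynamic Time Warping Distance Between\\
Run-Length Encoded Strings Can Be Approximated in Quadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dynamic Time Warping (DTW) measures how cheaply two strings can be matched
when letters may be repeated for free. For run-length encoded strings with
$k$ and $\ell$ runs, Xi and Kuszmaul showed that a $(1+\eps)$-approximation
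can be found in $\tilde O(k\ell/\eps^3)$ time, provided that the distances
between letters are polynomially bounded integers.

We give a short, elementary proof of a stronger statement. Each pair of runs
defines a rectangle. We place $O(1/\eps)$ points on the boundary of each
rectangle and compute a shortest path through these points. The analysis
rests on one rounding formula, applied once to the rows of rectangles and
once to the columns.

The algorithm runs in $O(k\ell/\eps^2)$ time, with no logarithmic factors,
and accepts arbitrary nonnegative distances between letters. An optional
sliding-window step lowers the time to $O(k\ell/\eps)$.
\end{abstract}

\section{Introduction}

Dynamic Time Warping (DTW) originated in Vintsyuk's work on speech
recognition~\cite{Vin68} and is now a standard way to compare time series.
Let $x$ and $y$ be strings over an alphabet $\Sigma$, and let
$\delta(a,b)\ge 0$ be the cost of matching a letter $a$ to a letter $b$.
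A \defn{time warp} of a string is obtained by writing each of its letters
one or more times in succession, and
\[
\DTW(x,y)=\min_{x',y'}\ \sum_{\tau=1}^{|x'|}\delta(x'_\tau,y'_\tau),
\]
where $x'$ and $y'$ are time warps of $x$ and $y$ that have equal length.

Dynamic programming evaluates this minimum in quadratic time, and the Strong
Exponential Time Hypothesis rules out a polynomial
improvement~\cite{ABW15,BK15}. One can do much better when the strings consist
of few \defn{runs} of equal letters and are given in run-length encoded (RLE)
form. Suppose that $x$ has $k$ runs and $y$ has $\ell$ runs. Froese, Jain,
Rymar, and Weller~\cite{FJRW23} compute $\DTW(x,y)$ in $O(k^2\ell+k\ell^2)$
time. Xi and Kuszmaul~\cite{XK22} obtained the first near-quadratic bound for
general letter distances. Their main theorem gives a $(1+\eps)$-approximation
in $\tilde O(k\ell/\eps^3)$ time\footnote{The notation $\tilde O$ suppresses
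factors polylogarithmic in the uncompressed lengths.} whenever $\delta$ takes
polynomially bounded integer values, and they obtain $\tilde O(k\ell/\eps^2)$
when these values are bounded by a constant. Boneh, Golan, Mozes, and
Weimann~\cite{BGMW24} later gave an exact $\tilde O(k\ell)$-time algorithm,
which also implies the approximation theorem.

Both proofs take considerable work. Xi and Kuszmaul cut an optimal warping
path into alternating components and put each component into a four-piece
normal form. They round three kinds of quantities on geometric scales: the
endpoints of components, the lengths of their horizontal or vertical pieces,
and the letter distances. They then build long-range edges by following chains
of successively cheaper blocks. Boneh et al.\ maintain a piecewise-linear
function under range updates, using an amortized data structure with a lazy
ray-shooting mechanism.

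\paragraph{This paper: Approximation from a Single Rounding Lemma.}
We prove that a $(1+\eps)$-approximation of $\DTW(x,y)$ can be computed
deterministically in $O(k\ell/\eps^2)$ time for every nonnegative $\delta$
(Theorem~\ref{thm:main}). This contains both bounds of Xi and Kuszmaul. As in
their work, $\delta$ may be asymmetric and may violate the triangle
inequality.

The algorithm is a plain dynamic program in which each transition involves
just one pair of runs. Its analysis consists of a geometric restatement of the
definition of DTW (Lemma~\ref{lem:routes}) and one rounding argument
(Lemma~\ref{lem:round}). It uses no geometric scales, no rounding of $\delta$,
no long-range edges, and no data structure other than arrays. As a supplement,
we reduce the running time to $O(k\ell/\eps)$ (Theorem~\ref{thm:fast}). For
fixed $\eps$, both bounds save the polylogarithmic factors of the earlier
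algorithms; for very small $\eps$, the exact algorithm of~\cite{BGMW24}
remains faster.

\paragraph{Other related work.}
Several of our ingredients are borrowed. The plan of choosing ``snap points''
on block boundaries and searching an acyclic graph on them is that of Xi and
Kuszmaul~\cite{XK22}. They also use the standard observation that the surplus
letters of a run are best matched to the cheapest available letter. Froese et
al.~\cite{FJRW23} restrict attention to boundary points on selected diagonals,
namely those through block corners. Agarwal, Fox, Pan, and Ying~\cite{AFPY16}
approximate DTW between curves by dynamic programming on the boundaries of
rectangles of nearly uniform cost. Evenly spaced boundary points are familiar
from Arora's portals~\cite{Aro98} and from shortest paths on weighted
surfaces~\cite{LMS01}. Sliding-window minima appear in the RLE edit distance
algorithm of Clifford et al.~\cite{CGKMU19}. What we add is the choice of snap
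points by a congruence on their diagonals, together with the rounding lemma
that this choice permits.

The dependence on $k\ell$ is likely to be close to optimal. Wang~\cite{Wan26}
recently showed that, under the Orthogonal Vectors Hypothesis, no
constant-factor approximation runs in $\tilde O((k\ell)^{1-\eta})$ time for a
constant $\eta>0$.

\section{Technical Overview}

\paragraph{How to think about an alignment.}
The runs of $x$ and $y$ cut the rectangle $[0,|x|]\times[0,|y|]$ into $k$
columns and $\ell$ rows of blocks. An alignment is a route from the lower-left
corner to the upper-right corner. Crossing a block from $p$ to $q$ costs
$\|p-q\|_\infty$ times the distance between the block's two letters. We want
to restrict the route to $O(1/\eps)$ points on each side of each block.

\paragraph{Why nearest-point rounding is not enough.}
Consider a row of height $L$, with permitted points spaced about $\eps L$
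apart on its vertical sides. Moving each crossing to the nearest permitted
point may add about $\eps L$ units of travel in every block of the row. There
may be many such blocks, and some may be thin and very expensive. What we can
afford is $O(\eps L)$ extra units in the \emph{cheapest} block that the route
visits in the row, since the route already travels at least $L$ units at that
price or more.

\paragraph{Rounding a whole row at once.}
We line up the permitted points of a row along common diagonals. In the
$\ell_\infty$ norm, moving diagonally costs no more than moving horizontally,
which the route must do anyway. The new route follows one permitted diagonal
as far as the cheapest block and a second permitted diagonal afterwards.
Wherever its diagonal lies outside the row, it uses the bottom or top of the
row instead. Only two numbers are rounded, and both errors are paid for in the
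cheapest block. The points at which the route enters and leaves the row do not
move, so different rows do not interact. The columns are then treated in the
same way.

\paragraph{Paper outline.}
Section~\ref{sec:prelim} defines routes, and Section~\ref{sec:alg} gives the
algorithm and its analysis. Two routine proofs appear in
Appendix~\ref{app:omitted}.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Letters.}
We assume only that $\delta:\Sigma\times\Sigma\to\mathbb{R}$ is nonnegative.
Evaluations of $\delta$, comparisons, and arithmetic operations take unit
time. In the setting of~\cite{XK22}, where distances are polynomially bounded
integers, our algorithms work with integers of $O(\log(|x|+|y|))$ bits, so the
time bounds hold on a word RAM.

\medskip\noindent\textbf{Strings.}
The input strings are nonempty and are given as
$x=a_1^{m_1}\cdots a_k^{m_k}$ and $y=b_1^{n_1}\cdots b_\ell^{n_\ell}$, with
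positive exponents. The time warps of $x$ are the strings
$a_1^{m'_1}\cdots a_k^{m'_k}$ with $m'_i\ge m_i$ for all $i$, and likewise for
$y$. Put $M_i=m_1+\dots+m_i$ and $N_j=n_1+\dots+n_j$, with $M_0=N_0=0$.

\medskip\noindent\textbf{Blocks.}
All points have integer coordinates. The \defn{block} in column $i$ and row
$j$ is the closed rectangle
\[
\BB_{i,j}=[M_{i-1},M_i]\times[N_{j-1},N_j],
\]
and its \defn{price} is $\delta(\BB_{i,j})=\delta(a_i,b_j)$. Its horizontal
sides have length $m_i$ and its vertical sides have length $n_j$. Neighboring
blocks share a side.

\subsection{Computing DTW Distance with Routes}

\begin{definition}
A \defn{staircase} is a sequence of blocks $B_1,\dots,B_R$ from $\BB_{1,1}$ to
$\BB_{k,\ell}$ in which each block is the right or upper neighbor of the
previous one; thus $R=k+\ell-1$. A \defn{route} is a staircase together with
points $p_0,\dots,p_R$, where $p_0=(0,0)$, $p_R=(M_k,N_\ell)$, and $p_r$ lies
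on the side $B_r\cap B_{r+1}$ for $0<r<R$. Its \defn{cost} is
\[
\sum_{r=1}^{R}\delta(B_r)\,t_r,
\qquad\text{where } t_r=\|p_r-p_{r-1}\|_\infty .
\]
\end{definition}

For $0<r<R$, we call $p_r$ a \defn{v-crossing} if the side $B_r\cap B_{r+1}$
is vertical, and an \defn{h-crossing} otherwise. The type is determined by the
staircase, even when $p_r$ is a corner. Consecutive points may coincide, and
we do not require their coordinates to be monotone.

The blocks that a route visits in row $j$ are consecutive in its staircase.
The route enters the first of them at height $N_{j-1}$ and leaves the last at
height $N_j$. The same reasoning applies to columns, so
\begin{equation}\label{eq:span}
\sum_{r:\ B_r\text{ in row }j}t_r\ \ge\ n_j
\qquad\text{and}\qquad
\sum_{r:\ B_r\text{ in column }i}t_r\ \ge\ m_i .
\end{equation}

\begin{lemma}\label{lem:routes}
The minimum cost of a route is $\DTW(x,y)$.
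\end{lemma}
\begin{proof}
The idea is to read $t_r$ as the number of times that the two letters of $B_r$
are matched. Appendix~\ref{app:omitted} checks both directions.
\end{proof}

\section{A \texorpdfstring{$(1+\eps)$}{(1+epsilon)}-Approximation Algorithm
Using Routes}\label{sec:alg}

Fix a positive integer $K$. We first choose $O(K)$ points on each side of each
block, then show that every route can be moved onto these points at little
cost, and finally search for the best such route.

\begin{definition}
Let $S$ be a side of a block, and let $L$ be its length. A point $(u,v)\in S$
is a \defn{snap point} of $S$ if it is an endpoint of $S$ or if
\[
v-u\ \text{ is a multiple of }\ \lceil L/K\rceil .
\]
A crossing $p_r$ is \defn{snapped} if it is a snap point of $B_r\cap B_{r+1}$.
A route is snapped if all of its crossings are.
\end{definition}

Each side has at most $K+3$ snap points, and they can be listed in order in
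$O(K)$ time. All vertical sides in a row have the same length, so they use the
same family of diagonals. The next lemma exploits this, as
Figure~\ref{fig:round} illustrates.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.48]
\fill[gray!20] (4,0) rectangle (6,10);
\draw[gray] (0,0) rectangle (10,10);
\foreach \u in {3,4,6,7} {\draw[gray] (\u,0)--(\u,10);}
\draw[dotted] (2,0)--(10,8);
\draw[dotted] (0,2)--(8,10);
\node[right] at (10,8) {$v=u+\alpha$};
\node[left] at (0,2) {$v=u+\beta$};
\draw[thick] (1,0)--(3,2)--(4,4)--(6,6)--(7,8)--(9,10);
\draw[very thick,dashed] (1,0)--(3,1)--(4,2)--(6,8)--(7,9)--(9,10);
\foreach \u in {3,7} {\foreach \z in {0,1,3,5,7,9,10}
  {\filldraw[fill=white] (\u,\z) circle (0.13);}}
\foreach \u in {4,6} {\foreach \z in {0,2,4,6,8,10}
  {\filldraw[fill=white] (\u,\z) circle (0.13);}}
\fill (1,0) circle (0.15);
\fill (9,10) circle (0.15);
\node[below] at (1,0) {$p_0$};
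\node[above] at (9,10) {$p_s$};
\node[below] at (5,0) {$B_c$};
\end{tikzpicture}
\caption{Rounding one row, with $n_j=10$ and $K=5$. Hollow circles are snap
points and the shaded block is the cheapest. The solid route is replaced by
the dashed one.}
\label{fig:round}
\end{figure}

\begin{lemma}\label{lem:round}
In any route, all v-crossings can be made snapped, without changing the
staircase or the h-crossings, while multiplying the cost by at most $1+2/K$.
The same holds with the two types of crossings exchanged.
\end{lemma}

\begin{proof}
It suffices to treat a single row $j$, keeping fixed the points where the
route enters and leaves it. Renumber the blocks visited in this row as
$B_1,\dots,B_s$ and the associated points as $p_0,\dots,p_s$, and write
$p_r=(u_r,v_r)$. Then $v_0=N_{j-1}$ and $v_s=N_j$, and the v-crossings are
$p_1,\dots,p_{s-1}$. If $s=1$, there is nothing to do. Otherwise each $B_r$ is
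entered through its left side or exited through its right side, so the
horizontal displacement $w_r=u_r-u_{r-1}$ satisfies $0\le w_r\le t_r$.

Let $\delta_r=\delta(B_r)$, and let $C=\sum_{r=1}^s\delta_rt_r$ be the cost
incurred in the row. Choose $c\in\{1,\dots,s\}$ minimizing $\delta_c$, and let
$E=\sum_{r=1}^s(t_r-w_r)\ge0$. By the choice of $c$ and by~\eqref{eq:span},
\begin{equation}\label{eq:lower}
C\ \ge\ \sum_{r=1}^s\delta_rw_r+\delta_cE
\qquad\text{and}\qquad
C\ \ge\ \delta_c\,n_j .
\end{equation}
Put $d=v_0-u_0$. From $p_{r-1}$ to $p_r$, the quantity $v-u$ increases by at
most $t_r-w_r$, so $v_s-u_s\le d+E$.

Let $h=\lceil n_j/K\rceil$. Round $d$ down to a multiple $\alpha$ of $h$, and
round $d+E$ up to a multiple $\beta$ of $h$. Both $d$ and $E$ are integers, so
\begin{equation}\label{eq:gap}
0\ \le\ \beta-\alpha\ \le\ E+2(h-1)\ \le\ E+2n_j/K .
\end{equation}
Write $\clip(z)$ for the point of $[N_{j-1},N_j]$ nearest to $z$. For
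$0\le r\le s$, replace $v_r$ by
\[
v'_r=\begin{cases}
\clip(u_r+\alpha)&\text{if } r<c,\\
\clip(u_r+\beta)&\text{if } r\ge c.
\end{cases}
\]
The points $p_0$ and $p_s$ do not move, because $u_0+\alpha\le v_0=N_{j-1}$
and $u_s+\beta\ge v_s=N_j$. Every other point becomes a snap point of its
side: either it is clipped to an endpoint, or $v'_r-u_r\in\{\alpha,\beta\}$.

Clipping never increases distances. Hence $|v'_r-v'_{r-1}|\le w_r$ for
$r\ne c$, and $|v'_c-v'_{c-1}|\le w_c+\beta-\alpha$. The horizontal
displacements are unchanged, so by~\eqref{eq:gap} and~\eqref{eq:lower} the new
cost of the row is at most
\[
\sum_{r=1}^s\delta_rw_r+\delta_c(\beta-\alpha)
\ \le\ \Big(\sum_{r=1}^s\delta_rw_r+\delta_cE\Big)+\frac2K\,\delta_c\,n_j
\ \le\ \Big(1+\frac2K\Big)C .
\]

For the second statement, exchange the two coordinates. The definitions of
routes and snap points are symmetric in the coordinates, and the argument used
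nothing about the prices except that they are nonnegative.
\end{proof}

The main theorem now follows by computing a cheapest snapped route.

\begin{theorem}\label{thm:main}
Let $x$ and $y$ be nonempty RLE strings with $k$ and $\ell$ runs, let $\delta$
be nonnegative, and let $0<\eps\le1$. A deterministic algorithm computes, in
$O(k\ell/\eps^2)$ time, a value $W$ with
\[
\DTW(x,y)\ \le\ W\ \le\ (1+\eps)\,\DTW(x,y).
\]
\end{theorem}

\begin{proof}
Take $K=\lceil5/\eps\rceil$, and let $W$ be the minimum cost of a snapped
route. By Lemma~\ref{lem:routes}, we have $W\ge\DTW(x,y)$, and some route
costs exactly $\DTW(x,y)$. Apply Lemma~\ref{lem:round} to the v-crossings of
that route, and then to the h-crossings of the result. The second application
leaves the v-crossings in place, so the final route is snapped. Therefore
\[
W\ \le\ (1+2\eps/5)^2\,\DTW(x,y)\ \le\ (1+\eps)\,\DTW(x,y).
\]

To compute $W$, create a vertex for every pair $(S,p)$, where $S$ is a side
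shared by two blocks and $p$ is a snap point of $S$. This vertex is an
\defn{exit} of the block to the left of or below $S$, and an \defn{entrance}
of the other block. Add a source at $(0,0)$ as the entrance of $\BB_{1,1}$,
and a sink at $(M_k,N_\ell)$ as the exit of $\BB_{k,\ell}$. In every block
$B$, join each entrance $p$ to each exit $q$ by a directed edge of length
$\delta(B)\|p-q\|_\infty$. The paths from source to sink are exactly the
snapped routes, and their lengths are the costs of these routes.

Set $D(\text{source})=0$ and process the rows from bottom to top, each from
left to right. For every exit $q$ of the current block $B$, compute
\begin{equation}\label{eq:dp}
D(q)=\min_{p\text{ an entrance of }B}\big(D(p)+\delta(B)\,\|p-q\|_\infty\big).
\end{equation}
Every entrance other than the source is an exit of an earlier block. Thus $D$
is the distance from the source, and $D(\text{sink})=W$. Each of the $k\ell$
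blocks has $O(K)$ entrances and exits, so the total time is $O(k\ell K^2)$.
\end{proof}

\subsection{Time-Bound with Linear Dependence on
\texorpdfstring{$1/\eps$}{1/epsilon}}

Theorem~\ref{thm:main} already implies the results of~\cite{XK22}. Another
factor of $1/\eps$ can be saved by evaluating the same recurrence more
carefully.

\begin{lemma}\label{lem:window}
The values~\eqref{eq:dp} for all exits of one block can be computed in $O(K)$
total time.
\end{lemma}
\begin{proof}
The minimum splits into prefix, suffix, and sliding-window minima; see
Appendix~\ref{app:omitted}.
\end{proof}

\begin{theorem}\label{thm:fast}
The value $W$ of Theorem~\ref{thm:main} can be computed in $O(k\ell/\eps)$
time.
\end{theorem}
\begin{proof}
Use Lemma~\ref{lem:window} in each of the $k\ell$ blocks.
\end{proof}

\section{Conclusion}

To approximate DTW between RLE strings, $O(1/\eps)$ evenly spaced points per
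block suffice, provided that they are lined up along diagonals. The rounding
error of an entire row or column can then be paid in the cheapest block
visited there, whatever the run lengths and letter distances are. It would be
interesting to know whether the exact near-quadratic bound of~\cite{BGMW24}
has a comparably short proof.

\begin{thebibliography}{99}

\bibitem{ABW15}
A.~Abboud, A.~Backurs, and V.~Vassilevska Williams.
Tight hardness results for LCS and other sequence similarity measures.
In \emph{FOCS}, 2015.

\bibitem{AFPY16}
P.~K. Agarwal, K.~Fox, J.~Pan, and R.~Ying.
Approximating dynamic time warping and edit distance for a pair of point
sequences. In \emph{SoCG}, 2016. arXiv:1512.01876.

\bibitem{Aro98}
S.~Arora.
Polynomial time approximation schemes for Euclidean traveling salesman and
other geometric problems. \emph{Journal of the ACM}, 45(5), 1998.

\bibitem{BGMW24}
I.~Boneh, S.~Golan, S.~Mozes, and O.~Weimann.
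\~Optimal dynamic time warping on run-length encoded strings.
In \emph{ICALP}, LIPIcs 297, 30:1--30:17, 2024. arXiv:2302.06252.

\bibitem{BK15}
K.~Bringmann and M.~K\"unnemann.
Quadratic conditional lower bounds for string problems and dynamic time
warping. In \emph{FOCS}, 2015.

\bibitem{CGKMU19}
R.~Clifford, P.~Gawrychowski, T.~Kociumaka, D.~P. Martin, and P.~Uzna\'nski.
RLE edit distance in near optimal time.
In \emph{MFCS}, 2019. arXiv:1905.01254.

\bibitem{FJRW23}
V.~Froese, B.~Jain, M.~Rymar, and M.~Weller.
Fast exact dynamic time warping on run-length encoded time series.
\emph{Algorithmica}, 85, 2023. arXiv:1903.03003.

\bibitem{LMS01}
M.~Lanthier, A.~Maheshwari, and J.-R. Sack.
Approximating shortest paths on weighted polyhedral surfaces.
\emph{Algorithmica}, 30(4), 2001.

\bibitem{Vin68}
T.~K. Vintsyuk.
Speech discrimination by dynamic programming.
\emph{Cybernetics}, 4(1), 1968.

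\bibitem{Wan26}
J.~Wang.
Fine-grained hardness of approximating dynamic time warping.
arXiv:2610.09233, 2026.

\bibitem{XK22}
Z.~Xi and W.~Kuszmaul.
Approximating dynamic time warping distance between run-length encoded
strings. In \emph{ESA}, 2022. arXiv:2207.00915.

\end{thebibliography}

\appendix
\section{Omitted Proofs}\label{app:omitted}

\noindent\textbf{Lemma~\ref{lem:routes}.}
\emph{The minimum cost of a route is $\DTW(x,y)$.}

\begin{proof}
Given a route, go through its blocks in order. At $B_r=\BB_{i,j}$, append
$t_r$ copies of $a_i$ to a string $x'$ and $t_r$ copies of $b_j$ to a string
$y'$. By~\eqref{eq:span}, the results are time warps of $x$ and $y$. They have
equal length, and matching them costs exactly as much as the route.

Conversely, let $x'$ and $y'$ be time warps of common length $T$. Let the
$i$-th run of $x'$ end at position $X_i$ and the $j$-th run of $y'$ at
position $Y_j$, with $X_0=Y_0=0$. Merge $X_1,\dots,X_{k-1}$ and
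$Y_1,\dots,Y_{\ell-1}$ into one list $\tau_1\le\dots\le\tau_{R-1}$, breaking
ties arbitrarily, and put $\tau_0=0$ and $\tau_R=T$. Form the staircase that
steps right for each $X_i$ in the list and up for each $Y_j$. If
$B_r=\BB_{i,j}$, then
\begin{equation}\label{eq:times}
[\tau_{r-1},\tau_r]\ \subseteq\ [X_{i-1},X_i]\cap[Y_{j-1},Y_j].
\end{equation}
Matching $x'$ with $y'$ therefore costs
$\sum_r\delta(B_r)(\tau_r-\tau_{r-1})$.

For all $i$ and $j$, mark $m_i$ letters in the $i$-th run of $x'$ and $n_j$
letters in the $j$-th run of $y'$. Let the two coordinates of $p_r$ count the
marks among the first $\tau_r$ letters of $x'$ and of $y'$, respectively. Then
$p_0=(0,0)$ and $p_R=(M_k,N_\ell)$. By~\eqref{eq:times}, both $p_{r-1}$ and
$p_r$ lie in $B_r$, so these points form a route. Since
$\|p_r-p_{r-1}\|_\infty\le\tau_r-\tau_{r-1}$, the route costs no more than
matching $x'$ with $y'$.
\end{proof}

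\medskip
\noindent\textbf{Lemma~\ref{lem:window}.}
\emph{The values~\eqref{eq:dp} for all exits of one block can be computed in
$O(K)$ total time.}

\begin{proof}
The $O(K)$ edges at the source or sink are handled directly. For the others,
treat each of the at most four pairs of an entrance side and an exit side
separately. By symmetry, suppose that the entrances are points $(u_0,z)$ on
the left side of the block $B$. Write $D(z)$ for their values, and let
$\gamma=\delta(B)$.

For an exit $(u,v)$, put $\rho=u-u_0\ge0$. Its $\ell_\infty$ distance from
$(u_0,z)$ is $\max(\rho,|z-v|)$, so the required minimum is the least of
\[
\gamma v+\min_{z<v-\rho}\big(D(z)-\gamma z\big),\qquad
\gamma\rho+\min_{v-\rho\le z\le v+\rho}D(z),\qquad
-\gamma v+\min_{z>v+\rho}\big(D(z)+\gamma z\big),
\]
where an empty minimum is $+\infty$. As the exit moves along its side, each of
the thresholds $v\pm\rho$ moves monotonically. Their positions among the
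entrances can thus be found by linear scans. The first and third expressions
are then read from tables of prefix and suffix minima.

If the exits are on the upper side, then $z\le v$ always holds, and the second
expression is also a suffix minimum. If they are on the right side, then
$\rho$ is constant and the window $[v-\rho,v+\rho]$ slides upward. In that
case, keep a list, in order of $z$, of the entrances in the window whose value
is smaller than that of every later entrance in the window. The front of the
list is the window's minimum. An entrance that joins the window is appended
after all entries of equal or larger value are removed from the back, and
entries that leave the window are removed from the front. Each entrance is
inserted and removed at most once, so the total time is $O(K)$.
\end{proof}

\end{document}
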